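\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\textbf{A short proof of slow transience\\ in a drifted stable potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a diffusion in the potential $\V_x=\S_x-\delta x$, where
$\delta>0$ and $\S$ is strictly $\alpha$-stable, $1<\alpha<2$, with
positive jumps. A theorem of Singh states that $X_t/\log^\alpha t$ has an
exponential limit law, as do the past maximum and the future minimum of $X$
under the same scaling. We give a short elementary proof. The Markov
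property shows that a hitting time of $X$ has the order of an explicit
double integral of the potential, and scaling shows that this integral is
governed by the largest jump. No local times, Bessel processes or
fluctuation estimates are needed.
\end{abstract}

\section{Introduction}

Given a random c\`adl\`ag function $(\V_x,\ x\in\R)$, the diffusion in the
potential $\V$ is the process $X$, started from $0$, whose generator
conditionally on $\V$ is
\[
\frac12\, e^{\V_x}\frac{d}{dx}\Big(e^{-\V_x}\frac{d}{dx}\Big).
\]
We write $\P$ for the joint law of $\V$ and $X$. Convergence in law always
refers to $\P$.

For a Brownian potential, $X$ is recurrent and lives on the scale
$\log^2t$ (Brox \cite{Brox}). For a strictly $\alpha$-stable potential, the
scale is $\log^\alpha t$ (Schumacher \cite{Schumacher}). Adding a negative
drift to the potential makes $X$ transient. Its growth is then polynomial in
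the Brownian case (Kawazu and Tanaka \cite{KT}), and also for L\'evy
potentials without positive jumps (Singh \cite{SinghRates}).

This note concerns the case where positive jumps are present. Let
$(\S_x,\ x\in\R)$ be a c\`adl\`ag process such that
\begin{enumerate}
\item[(a)] $(\S_x,\ x\ge0)$ is a strictly stable L\'evy process of index
$\alpha\in(1,2)$;
\item[(b)] $(\S_{q+x}-\S_q,\ x\in\R)$ is distributed as $\S$ for every
$q\in\R$.
\end{enumerate}
On $(0,\infty)$, its L\'evy measure has density $c^+x^{-\alpha-1}$ for some
$c^+\ge0$. Negative jumps may or may not occur. Fix $\delta>0$ and take
\[
\V_x=\S_x-\delta x .
\]

\begin{theo}[Singh \cite{Singh}]\label{main}
Suppose that $c^+>0$, and let $Y_t$ stand for any one of $X_t$,
$\sup_{s\le t}X_s$ and $\inf_{s\ge t}X_s$. As $t\to\infty$, the ratio
$Y_t/\log^\alpha t$ converges in law to the exponential distribution with
rate $c^+/\alpha$.
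\end{theo}

The only earlier proof that we know of is the one in \cite{Singh}. Most of
it is devoted to comparing the logarithm of the hitting time $H(r)$ of level
$r$ with the barrier $\sup_{0\le x\le y\le r}(\V_y-\V_x)$. The comparison
uses a Ray--Knight theorem and two estimates of Hu and Shi \cite{HuShi} on
Bessel processes. It also uses stable tail bounds and Cram\'er's theorem, in
order to control the oscillations of $\V$.

We avoid this step by comparing $H(r)$ with
\begin{equation}\label{defM}
M(r)=2\iint_{0\le x\le y\le r}e^{\V_y-\V_x}\,dx\,dy .
\end{equation}
This has two advantages. First, given $\V$, the quantity $M(r)$ is the mean
time spent in $[0,r]$ before $H(r)$, and no other starting point gives a
larger mean. The comparison then takes a few lines, however rough the
potential is (Proposition \ref{comparison}). Second, since only the law of
$M(r)$ matters, we can rescale it before estimating it. We then deal with a
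single fixed path on $[0,1]$, and the existence of one-sided limits replaces
all oscillation bounds (Lemma \ref{laplace}). We do not recover the explicit
error terms of \cite[Proposition 1]{Singh}, which the theorem does not
require.

The ingredients have precedents. Mean hitting times were used to obtain
almost sure logarithmic bounds for random walks in random environment by
Menshikov and Wade \cite{MW} and by Hryniv, Menshikov and Wade \cite{HMW},
following the Lyapunov function method of Comets, Menshikov and Popov
\cite{CMP}. Inequality (\ref{early}) below is a version of a classical bound
for lifetimes that are ``new better than used in expectation'' (see
\cite{MP}). Scaling followed by Laplace's method appears already in
\cite{Brox}. The idea behind Lemma \ref{laplace}, that the rescaled drift
suppresses every rise of the potential except the jumps, is Singh's
\cite[Lemma 2]{Singh}. The passage from hitting times to positions through
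Lemma \ref{back} is the standard argument for which \cite{Singh} refers to
\cite{KT}. Apart from the construction of $X$, we take no result from these
papers.

\section{Proof of the theorem}

\subsection{Construction of $X$ and mean occupation times}

Since $\alpha>1$, the process $\S$ is centred, and the strong law of large
numbers gives $\V_x/x\to-\delta$ almost surely as $|x|\to\infty$. Hence
\[
\A(x)=\int_0^xe^{\V_y}\,dy
\]
is an increasing homeomorphism from $\R$ onto $(-\infty,\A(\infty))$, with
$\A(\infty)<\infty$.

Fix the potential. Under $P_z$, with expectation $E_z$, let $B$ be a
Brownian motion started from $\A(z)$, and let $\sigma(b)$ be its hitting
time of $b$. The diffusion started from $z$ is the continuous strong Markov
process given by the usual change of scale and time (see \cite{Brox}):
\begin{equation}\label{rep}
X_{\T(u)}=\A^{-1}(B_u),\qquad
\T(u)=\int_0^ue^{-2\V(\A^{-1}(B_s))}\,ds,\qquad 0\le u<\sigma(\A(\infty)).
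\end{equation}
Thus $\P$ is obtained by averaging $P_0$ over $\V$. Letting
$u\uparrow\sigma(\A(\infty))$, we see that $X$ tends to
$+\infty$.\footnote{There is no explosion. Proposition \ref{comparison} and
Lemma \ref{laplace} do not use this fact, and they imply it, since they show
that the increasing times $H(r)$ tend to infinity.} Consequently, for $r>0$,
the times
\[
H(r)=\inf\{t\ge0: X_t=r\},\qquad
I(r)=\int_0^{H(r)}\ind_{\{X_s\ge0\}}\,ds
\]
are finite $P_z$-almost surely for $z\le r$. So is the total time $\Theta$
that $X$ spends in $(-\infty,0)$.

We use two textbook formulas for a Brownian motion started from $a$ (see
\cite[Chapter VII, Section 3]{RY}). If $c<a\le b$, it hits $c$ before $b$
with probability
\begin{equation}\label{ruin}
\frac{b-a}{b-c}.
\end{equation}
If $a\le b$ and $g\ge0$ is a Borel function, the mean of
$\int_0^{\sigma(b)}g(B_s)\,ds$ is
\begin{equation}\label{green}
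2\int_{-\infty}^b\big(b-\max(a,v)\big)\,g(v)\,dv .
\end{equation}
By (\ref{rep}), we have $I(r)=\int_0^{\sigma(\A(r))}g(B_s)\,ds$ with
$g(v)=\ind_{\{v\ge0\}}e^{-2\V(\A^{-1}(v))}$. Substituting $v=\A(x)$ in
(\ref{green}), we find that for every $z\le r$,
\begin{equation}\label{mean}
E_z[I(r)]=2\int_0^r\big(\A(r)-\A(\max(z,x))\big)e^{-\V_x}\,dx
\;\le\;E_0[I(r)]=M(r).
\end{equation}
Note that $M$ is increasing, and that $0<M(r)<\infty$ because $\V$ is
locally bounded.

\subsection{Proof of Theorem \ref{main}}

We first check that $X$ is unlikely to go far back.

\begin{lemm}\label{back}
For $0\le q<r$, the $\P$-probability that $X$ visits $q$ after time $H(r)$
depends only on $r-q$, and tends to $0$ as $r-q\to\infty$.
\end{lemm}

\begin{proof}
The event says that $B$, after reaching $\A(r)$, hits $\A(q)$ before
$\A(\infty)$. By the strong Markov property and (\ref{ruin}), its
probability given $\V$ is
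\[
\frac{\A(\infty)-\A(r)}{\A(\infty)-\A(q)}
=\frac{\int_{r-q}^\infty e^{\V_{q+y}-\V_q}\,dy}
      {\int_0^\infty e^{\V_{q+y}-\V_q}\,dy}.
\]
By (b), this ratio has mean $\E[1-\A(r-q)/\A(\infty)]$, which tends to $0$
by dominated convergence.
\end{proof}

\begin{prop}\label{comparison}
The family $(\log H(r)-\log M(r),\ r\ge1)$ is tight under $\P$.
\end{prop}

\begin{proof}
Fix the potential and $t>0$. The time interval $[0,t]$ contributes at most
$t$ to $I(r)$. Later times contribute only if $H(r)>t$, and in that case
$X_t<r$. The Markov property at time $t$ and (\ref{mean}) therefore give
\[
M(r)\le t+E_0\big[\ind_{\{H(r)>t\}}E_{X_t}[I(r)]\big]
\le t+P_0\{H(r)>t\}\,M(r),
\]
that is,
\begin{equation}\label{early}
P_0\{H(r)\le t\}\le \frac{t}{M(r)} .
\end{equation}
Let $K>0$. Taking $t=M(r)/K$ and averaging over $\V$, we obtain
\[
\P\{H(r)\le M(r)/K\}\le 1/K .
\]
In the other direction, $H(r)\le I(r)+\Theta$ and $\E[I(r)/M(r)]=1$. By
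Markov's inequality, for $r\ge1$,
\[
\P\{H(r)>2KM(r)\}\le 1/K+\P\{\Theta>KM(1)\}.
\]
Both bounds are independent of $r$ and tend to $0$ as $K\to\infty$.
\end{proof}

Write $\Delta_s=\S_s-\S_{s-}$, and let $J=\sup_{0<s\le1}\Delta_s\ge0$ be the
largest jump of $\S$ on $(0,1]$.

\begin{lemm}\label{laplace}
As $r\to\infty$, $r^{-1/\alpha}\log M(r)$ converges in law to $J$.
\end{lemm}

\begin{proof}
On the triangle $D=\{(x,y):0\le x\le y\le1\}$, put
\[
\phi_r(x,y)=r^{1/\alpha}(\S_y-\S_x)-\delta r(y-x),
\]
and let $N(r)=2\iint_De^{\phi_r}$ be the average of $e^{\phi_r}$ over $D$.
By (\ref{defM}) and the scaling property of $\S$, the variables $M(r)$ and
$r^2N(r)$ have the same law. It thus suffices to prove that
$r^{-1/\alpha}\log N(r)\to J$ almost surely. We prove it for every
c\`adl\`ag path $\S$ with $\Delta_1=0$.

\emph{Lower bound.} Fix $s\in(0,1)$. For large $r$, the square
$(s-\frac1r,s)\times(s,s+\frac1r)$ lies in $D$. On this square,
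$\delta r(y-x)\le2\delta$, and $\S_y-\S_x=\Delta_s+o(1)$ uniformly as
$r\to\infty$. Hence
\[
N(r)\ge 2r^{-2}\exp\big(r^{1/\alpha}(\Delta_s+o(1))-2\delta\big).
\]
As $s$ is arbitrary, $\liminf r^{-1/\alpha}\log N(r)\ge J$.

\emph{Upper bound.} Since $N(r)$ is an average and $\phi_r$ vanishes on the
diagonal, we can choose $(x_r,y_r)\in D$ with
$\phi_r(x_r,y_r)\ge\max(\log N(r),0)$. Then
\[
r^{-1/\alpha}\log N(r)\le\S_{y_r}-\S_{x_r}
\qquad\text{and}\qquad
y_r-x_r\le\frac{2}{\delta}\,r^{1/\alpha-1}\sup_{[0,1]}|\S| .
\]
In particular $y_r-x_r\to0$, because $\alpha>1$. From any sequence
$r\to\infty$, we can therefore extract a subsequence along which $x_r$ and
$y_r$ tend to the same point $s$, and one of the following holds throughout:
\[
x_r\le y_r<s,\qquad s\le x_r\le y_r,\qquad x_r<s\le y_r .
\]
The increment $\S_{y_r}-\S_{x_r}$ tends to $0$ in the first two cases, and
to $\Delta_s$ in the third. Thus $\limsup r^{-1/\alpha}\log N(r)\le J$.
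\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{comparison} and Lemma \ref{laplace},
$r^{-1/\alpha}\log H(r)$ converges in law to $J$. For $a>0$, the number of
jumps of $\S$ on $(0,1]$ that exceed $a$ is a Poisson variable with mean
$c^+a^{-\alpha}/\alpha$. So $\P\{J\le a\}=\exp(-c^+a^{-\alpha}/\alpha)$,
which is continuous in $a$. Fix $x>0$ and take $r=x\log^\alpha t$. As
$t\to\infty$,
\begin{equation}\label{limit}
\P\{H(x\log^\alpha t)\le t\}
=\P\big\{r^{-1/\alpha}\log H(r)\le x^{-1/\alpha}\big\}
\longrightarrow e^{-c^+x/\alpha}.
\end{equation}
For each of the three choices of $Y_t$, we have
$\inf_{s\ge t}X_s\le Y_t\le\sup_{s\le t}X_s$. Let $y>x$. The event
$\{Y_t\ge x\log^\alpha t\}$ requires $X$ to reach $x\log^\alpha t$ by time
$t$. It does occur if $X$ reaches $y\log^\alpha t$ by time $t$ and never
comes back to $x\log^\alpha t$. By Lemma \ref{back}, it follows that
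\[
\P\{H(y\log^\alpha t)\le t\}-o(1)
\le\P\{Y_t\ge x\log^\alpha t\}
\le\P\{H(x\log^\alpha t)\le t\}.
\]
Let $t\to\infty$, using (\ref{limit}), and then let $y\downarrow x$. We get
\[
\lim_{t\to\infty}\P\{Y_t\ge x\log^\alpha t\}=e^{-c^+x/\alpha}
\qquad\text{for every }x>0 .
\]
The right-hand side tends to $1$ as $x\downarrow0$, so the limit equals $1$
for $x\le0$. Since $c^+>0$, this is the required convergence in law.
\end{proof}

\end{document}
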